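\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\GL}{GL}
\newcommand{\SU}{SU}
\newcommand{\ob}{\nabla}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\title{A short proof that the Obata connection\\ on $\SU(3)$ has full holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

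\maketitle

\begin{abstract}
Joyce's construction gives a family of left-invariant hypercomplex structures
on $\SU(3)$. Soldatenkov proved that their Obata connections have holonomy
$\GL(2,\bbH)$, by showing that the holonomy is irreducible and then using the
classification of irreducible holonomy groups. We give a short proof that needs
neither step. We find one curvature operator with non-zero trace, and obtain
the whole holonomy algebra from it by taking commutators.
\end{abstract}

\tableofcontents

\section{Introduction}

A hypercomplex manifold carries three complex structures which multiply like the
imaginary quaternions $i$, $j$, $k$. By a theorem of Obata \cite{Ob}, they are
parallel for exactly one torsion-free connection. In real dimension $4n$ the
holonomy group of this connection lies in $\GL(n,\bbH)$, and one may ask whether
it can be the whole group when the manifold is compact. Natural candidates are
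the compact Lie groups with the left-invariant structures found by Spindel,
Sevrin, Troost and Van Proeyen \cite{SSTV} and by Joyce \cite{J}.

The first example was given by Soldatenkov \cite{S}, who proved that the holonomy
of $\SU(3)$ is $\GL(2,\bbH)$. His proof starts from an explicit formula for the
connection and several identities for its curvature. It then establishes
irreducibility of the holonomy by a case analysis of parallel subbundles, and
finally goes through the classification of irreducible holonomies due to Merkulov
and Schwachh\"ofer \cite{MS}. More recently Brienza, Fowdar, Gentili and Vezzoni
\cite{BFGV} found an example with full holonomy on $\SU(5)$, and showed that
the holonomy is smaller for many other compact groups.

In this paper we prove Soldatenkov's theorem directly, for all Joyce structures
on $\SU(3)$ at once. The idea is as follows. Write $\bbH$-linear endomorphisms of
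$\frsu(3)$ as quaternionic $2\times 2$ matrices. A trace computation shows that
one curvature operator has the form $\diag(0,r)$ with $\re r\neq 0$. Its
commutators with the covariant derivatives are off-diagonal elements of the
holonomy algebra. Because $\re r\neq 0$, their upper and lower triangular parts
lie in the holonomy algebra separately, and together with $\diag(0,r)$ these parts
generate $\frgl(2,\bbH)$. The argument does not use a formula for the connection,
the Bianchi identity or any classification.

Several ingredients come from earlier work. We take from \cite{S} the grading of
$\frsu(3)$, the Euler vector field (which appeared before in \cite{PPS}), and the
observation that curvature operators have the form $\diag(0,r)$. The invariance
of the holonomy algebra under covariant derivatives belongs to the classical
theory of invariant connections of Nomizu and Wang, see \cite[Chapter X, \S4]{KN}.
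It has been applied to Obata connections by Andrada, Barberis and Brienza
\cite{ABB}. We prove all these facts in the form we need. Apart from the theorems
of Obata and Joyce, which are required to state the result, we quote only textbook
properties of holonomy groups.

Section~\ref{sec_conn} collects the general facts about connections, and
Section~\ref{sec_joyce} describes the hypercomplex structures on $\SU(3)$.
The main theorem is proved in Section~\ref{sec_hol}.

\section{Hypercomplex manifolds and invariant connections}\label{sec_conn}

\subsection{The Obata connection}

A {\it hypercomplex structure} on a manifold $M$ consists of integrable almost
complex structures $I$, $J$, $K$ with $IJ=-JI=K$. It makes each tangent space a
left $\bbH$-module. Obata's theorem \cite{Ob} states that there is one and only
one torsion-free connection $\ob$ on $M$ with $\ob I=\ob J=\ob K=0$; this is the
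{\it Obata connection}. By uniqueness, a diffeomorphism preserving $I$, $J$, $K$
also preserves $\ob$. Parallel transport is $\bbH$-linear, so the holonomy group
is a subgroup of $\GL(n,\bbH)$, where $\dim_\bbR M=4n$.

For any connection on a connected manifold, the holonomy group $\Hol$ at a point
is a Lie subgroup of the general linear group of the tangent space. Its Lie
algebra $\hol$ contains all the curvature operators $R(X,Y)$ at that point.
See \cite[Chapter II, Theorems 4.2 and 8.1]{KN}.

\subsection{Left-invariant connections}

Let $\ob$ be a left-invariant connection on a connected Lie group $G$. We regard
elements of the Lie algebra $\frg$ as left-invariant vector fields, which
identifies every tangent space with $\frg$. For $X\in\frg$ the covariant
derivative $\ob_X$ is then an endomorphism of $\frg$, and
\begin{equation}\label{eqn_curv}
R(X,Y)=[\ob_X,\ob_Y]-\ob_{[X,Y]}.
\end{equation}

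\begin{prop}\label{prop_norm}
For every $X\in\frg$ we have $[\ob_X,\hol]\subset\hol$.
\end{prop}
\begin{proof}
Left translations preserve both the connection and the identification of the
tangent spaces with $\frg$. Hence the holonomy groups at all points are the same
subgroup $\Hol\subset\GL(\frg)$. A vector field $v(t)\in\frg$ along the curve
$\exp(tX)$ is parallel when $\dot v+\ob_Xv=0$, so parallel transport along this
curve is $e^{-t\ob_X}$. Parallel transport conjugates the holonomy group at the
initial point to the one at the end point. Thus
$e^{-t\ob_X}\,\hol\,e^{t\ob_X}=\hol$, and we differentiate at $t=0$.
\end{proof}

\section{Hypercomplex structures on $\SU(3)$}\label{sec_joyce}

From now on $G=\SU(3)$ and $\frg=\frsu(3)$. Let $\sigma$ be conjugation by
$\diag(-1,-1,1)$, and let $\frg_0$ and $\frg_1$ be its eigenspaces in $\frg$ with
eigenvalues $1$ and $-1$. They consist of the block diagonal and the block
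off-diagonal matrices respectively. We have $\frg_0=\frb\oplus\frd$, where
$\frb$ is the one-dimensional center of $\frg_0$ and $\frd\simeq\frsu(2)$ is the
upper left block. The adjoint action of $\frd$ on $\frg_1\simeq\mathbb{C}^2$ is
the standard representation.

Identify $\frg_0$ with $\bbH$ by any isomorphism of Lie algebras, the bracket on
$\bbH$ being the commutator. Then $\frb=\bbR$ and $\frd=\im\bbH$. Let $q\in\im\bbH$
act on $\frg$ by
\begin{equation}\label{eqn_joyce}
qX=\begin{cases}
\text{the product of $q$ and $X$ in $\bbH$}, & X\in\frg_0,\\
[q,X], & X\in\frg_1,
\end{cases}
\end{equation}
and let real quaternions act as scalars. Joyce \cite[Section 4]{J} proved that
the operators $I$, $J$, $K$ corresponding to $i$, $j$, $k$ define a left-invariant
hypercomplex structure on $G$. We call it a {\it Joyce structure}. It depends on
the chosen isomorphism, in particular on the non-zero vector of $\frb$
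corresponding to $1$, and we allow every choice. The subspaces $\frg_0$ and
$\frg_1$ are quaternionic lines in $\frg$.

We will need only one explicit bracket. With $E_{ab}$ denoting the matrix units,
put $W_1=E_{13}-E_{31}$ and $W_2=\ii\,(E_{13}+E_{31})$. These lie in $\frg_1$, and
\begin{equation}\label{eqn_bracket}
[W_1,W_2]=2\ii\,\diag(1,0,-1)\in\frg_0\setminus\frd.
\end{equation}

\section{Holonomy of the Obata connection}\label{sec_hol}

\subsection{The Euler vector field}

Let $\ob$ be the Obata connection of a Joyce structure. It is left-invariant,
the endomorphisms $\ob_X$ of $\frg$ are $\bbH$-linear, and
$\ob_XY-\ob_YX=[X,Y]$. Following \cite{S}, we write $\EE$ for the element
$-1\in\bbH=\frg_0$ and call it the {\it Euler vector field}. The first identity
below is part of \cite[Proposition 4.2]{S}; here it is deduced from the defining
properties of $\ob$ alone.

\begin{prop}\label{prop_euler}
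The Obata connection has the following properties:
\begin{enumerate}
\item
$\ob_X\EE=X$ for $X\in\frg$, and $\ob_{q\EE}=q+\ad_{q\EE}$ for $q\in\bbH$;
\item
$\ob_{\frg_a}\frg_b\subset\frg_{a+b}$, with indices taken modulo $2$.
\end{enumerate}
\end{prop}
\begin{proof}
1. We first check that $q+\ad_{q\EE}$ is $\bbH$-linear for each $q\in\bbH$. For
real $q$ this holds because $\EE$ is central in $\frg_0$, so that $\ad_\EE$
commutes with the action (\ref{eqn_joyce}). For imaginary $q$ the operator
vanishes on $\frg_1$ by (\ref{eqn_joyce}), and on $\frg_0$ it is the right
multiplication $X\mapsto qX-(qX-Xq)=Xq$.

Now put $DX=\ob_X\EE-X$. Since $\ob_{q\EE}X=q\ob_X\EE+[q\EE,X]$, we have
$$
\ob_{q\EE}=qD+(q+\ad_{q\EE}).
$$
So $qD$ is $\bbH$-linear for every $q$. In particular $D$ and $ID$ both commute
with $J$. Then $JID=IDJ=IJD=-JID$, whence $D=0$. This gives both identities.

2. The automorphism $\sigma$ acts on each of the lines $\frg_0$, $\frg_1$ by a
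sign. It therefore preserves $I$, $J$, $K$, and so
$\sigma(\ob_XY)=\ob_{\sigma X}\sigma Y$.
\end{proof}

\subsection{Computation of the holonomy}

The next statement contains all that we need to know about the curvature.
Traces are taken over $\bbR$.

\begin{prop}\label{prop_trace}
The operator $A=R(W_1,W_2)$ vanishes on $\frg_0$, preserves $\frg_1$, and has
non-zero trace.
\end{prop}
\begin{proof}
By (\ref{eqn_curv}) and Proposition~\ref{prop_euler}, $A$ preserves $\frg_1$ and
$$
A\EE=\ob_{W_1}W_2-\ob_{W_2}W_1-[W_1,W_2]=0.
$$
Being $\bbH$-linear, $A$ vanishes on $\frg_0=\bbH\EE$. By (\ref{eqn_bracket}) we
can write $[W_1,W_2]=q\EE$ with $\re q\neq0$. Commutators are traceless, and so is
$\ad_{q\EE}$ because $\frg=[\frg,\frg]$. Hence
\[
\tr A=-\tr\ob_{q\EE}=-\tr(q+\ad_{q\EE})=-8\re q\neq0.\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{thm}[Soldatenkov]
For every Joyce structure on $\SU(3)$, the holonomy group of the Obata connection
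is $\GL(2,\bbH)$.
\end{thm}
\begin{proof}
The group $\GL(2,\bbH)$ is connected and contains $\Hol$, so it is enough to show
that $\hol=\frgl(2,\bbH)$.

Make $\frg$ a right $\bbH$-vector space by $X\cdot q=\overline{q}X$. In the basis
$\EE$, $W_1$ the $\bbH$-linear endomorphisms become quaternionic $2\times2$
matrices acting on columns. Put
$$
U(b)=\begin{pmatrix}0&b\\0&0\end{pmatrix},\qquad
L(c)=\begin{pmatrix}0&0\\c&0\end{pmatrix}.
$$
By Proposition~\ref{prop_trace}, the element $A\in\hol$ equals $\diag(0,r)$ with
$\re r\neq0$. By Proposition~\ref{prop_euler}, for $W\in\frg_1$ we have
$$
\ob_W=U(b)+L(c)
$$
for some $b,c\in\bbH$ depending on $W$. Since $\ob_W\EE=W$, the entry $c$ takes
every value in $\bbH$. The entry $b$ is non-zero for some $W$, since
$\ob_{W_1}W_2-\ob_{W_2}W_1=[W_1,W_2]\neq0$.

First we separate the two entries. We have $[A,U(b)]=-U(br)$ and
$[A,L(c)]=L(rc)$. By Proposition~\ref{prop_norm}, $\hol$ contains $[A,\ob_W]$,
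and hence $\ad_A^m\ob_W$ for all $m\geq1$. Using $r^2+|r|^2=2(\re r)\,r$, we find
that it contains
\begin{align*}
\ad_A^2\ob_W&=L(r^2c)+U(br^2),\\
\frac{1}{2\re r}\bigl(\ad_A^3+|r|^2\ad_A\bigr)\ob_W&=L(r^2c)-U(br^2).
\end{align*}
Add and subtract these elements, and let $W$ vary. It follows that $\hol$
contains $L(c)$ for all $c\in\bbH$, and $U(u)$ for some $u\neq0$.

The remaining matrices are obtained from the identities
$$
[U(b),L(c)]=\diag(bc,-cb),\qquad \bigl[[U(u),L(c)],U(u)\bigr]=U(2ucu).
$$
The second shows that $\hol$ contains $U(b)$ for all $b\in\bbH$. By the first,
$\hol$ then contains $\diag(b,-b)$ and
$$
\diag(bc,-cb)-\diag(bc,-bc)=\diag(0,bc-cb)
$$
for all $b,c\in\bbH$. The commutators $bc-cb$ span $\im\bbH$, and
$\diag(0,r)\in\hol$ with $\re r\neq0$. So $\hol$ contains $\diag(0,d)$ for all
$d\in\bbH$. The matrices $U(b)$, $L(c)$, $\diag(b,-b)$ and $\diag(0,d)$ span
$\frgl(2,\bbH)$, and the theorem follows.
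\end{proof}

\begin{thebibliography}{BFGV}

\bibitem[ABB]{ABB}
A. Andrada, M. L. Barberis, B. Brienza, {\it Holonomy of the Obata connection on
2-step hypercomplex nilmanifolds}, Bull. Lond. Math. Soc. 58 (2026);
arXiv:2508.07889.

\bibitem[BFGV]{BFGV}
B. Brienza, U. Fowdar, G. Gentili, L. Vezzoni, {\it The holonomy of the Obata
connection on Joyce hypercomplex manifolds}, arXiv:2509.07722.

\bibitem[J]{J}
D. Joyce, {\it Compact hypercomplex and quaternionic manifolds},
J. Differential Geom. 35 (1992), 743--761.

\bibitem[KN]{KN}
S. Kobayashi, K. Nomizu, {\it Foundations of differential geometry},
Vols. I and II, Interscience, 1963 and 1969.

\bibitem[MS]{MS}
S. Merkulov, L. Schwachh\"ofer, {\it Classification of irreducible holonomies of
torsion-free affine connections}, Ann. of Math. 150 (1999), 77--149;
addendum, ibid., 1177--1179.

\bibitem[Ob]{Ob}
M. Obata, {\it Affine connections on manifolds with almost complex, quaternion or
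Hermitian structure}, Japan. J. Math. 26 (1956), 43--77.

\bibitem[PPS]{PPS}
H. Pedersen, Y. S. Poon, A. Swann, {\it Hypercomplex structures associated to
quaternionic manifolds}, Differential Geom. Appl. 9 (1998), 273--292.

\bibitem[S]{S}
A. Soldatenkov, {\it Holonomy of the Obata connection on $SU(3)$},
Int. Math. Res. Not. IMRN (2012), no. 15, 3483--3497; arXiv:1104.2085.

\bibitem[SSTV]{SSTV}
Ph. Spindel, A. Sevrin, W. Troost, A. Van Proeyen, {\it Extended supersymmetric
$\sigma$-models on group manifolds. I. The complex structures},
Nuclear Phys. B 308 (1988), 662--698.

\end{thebibliography}

\end{document}
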